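# The topological phase of N bright solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the topological phase of any number $N$ of bright solitons under self-steepening. Its point-like magnetic fields (monopoles) follow an explicit polygonal web in the complex plane, uniformly in time and in the soliton positions. For distinct widths they approach the real axis at no more than $3N-2$ sites, and every number from $2N$ to $3N-2$ occurs. Two such solitons therefore have four sites, one more than reported before. For a generic spectrum, the monopoles determine the whole solution up to a constant phase. The total phase jump is conserved only modulo $2\pi$, and we find its rate of growth. For a two-soliton bound state we obtain it exactly at every separation.

---

The topology of a localized wave is carried by its phase, as in the winding around a vortex or the jump across a dark soliton. In one dimension, the phase gradient can be continued to a complex coordinate. It then becomes a vector potential whose magnetic field is concentrated at isolated points of quantized flux. These virtual Dirac monopoles have been used to classify dark solitons [1] and to explain the phases of rogue waves [2].

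Wu, Zhao, Liu, Yang and Yang [3] extended this picture to bright solitons with self-steepening. They found one line of monopoles for one soliton, and three lines in an example of two distant solitons at rest. Later work treated two-soliton interference without self-steepening [4], higher charges [5] and multihump vector solitons [6]. The complex poles of two-soliton solutions have also been followed for other equations [7]. To our knowledge, the number and positions of the monopoles are not known for general $N$. Whether monopoles can be mapped rigorously to scattering data was recently posed as an open question for the Zakharov–Shabat problem [8]. The difficulty is that an $N$-soliton is a ratio of sums with exponentially many terms.

In this letter, we show that the monopoles of $N$ bright solitons are governed by the ranking of only $2N$ linear functions. This gives their positions, the sharp number of lines, an explicit inverse map to the scattering data, and the total phase jump. Locating zeros by comparing dominant exponentials is a classical method [9], and it also underlies the tropical description of real soliton patterns [10]. Our contribution is the resulting classification, together with an exact two-soliton law that holds however strongly the solitons overlap.

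We work with the model of Ref. [3], the generalized Chen–Lee–Liu equation

$$
iu_t+\tfrac12u_{xx}+\sigma|u|^2u+i\gamma|u|^2u_x=0, \tag{1}
$$

with real $\sigma$ and real $\gamma\neq0$. Its bright multi-solitons are known [11]. We need them in a symmetric form, which we verify below.

Choose distinct eigenvalues $k_j=w_j+iv_j$ with $w_j>0$, and complex constants $\eta_j$, for $j=1,\dots,N$. Give each index $j$ a partner $j'$, with $(j')'=j$, and set

$$
p_j=k_j,\qquad p_{j'}=-\bar k_j,\qquad e_j=e^{X_j+i\theta_j},\qquad e_{j'}=-e^{-X_j+i\theta_j}.
$$

Here $X_j=w_j(x-x_j)$, the center is $x_j=v_jt-\mathrm{Re}\,\eta_j/w_j$, and $\theta_j=v_jx+\frac12(w_j^2-v_j^2)t+\mathrm{Im}\,\eta_j$. The letters $a,b,\nu$ run over all $2N$ indices. Each $e_a$ is a constant multiple of $\exp(p_ax+\frac i2p_a^2t)$.

Let $c_a=\sigma+i\gamma p_a$, let $s_a$ be its principal square root, and put $\kappa=\prod_as_a>0$ and $E=\prod_ae_a$. Define

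$$
T_n^\pm=\sum_{|S|=n}\frac{1}{D(S)}\prod_{a\in S}s_a^{\pm1}e_a,\qquad D(S)=\prod_{a\in S,\;b\notin S}(p_a-p_b). \tag{2}
$$

For real $x$ we have $\bar p_a=-p_{a'}$, $\bar s_a=s_{a'}$ and $\bar e_a=-1/e_{a'}$. Replacing $S$ by the complement of its set of partners gives

$$
\overline{T_n^\pm}=(-1)^n\kappa^{\pm1}\,T_{2N-n}^\mp/E. \tag{3}
$$

The $N$-soliton and its conjugate are

$$
u=\kappa\,\frac{T_{N+1}^-}{T_N^+},\qquad \bar u=-\frac{T_{N-1}^+}{\kappa\,T_N^-}. \tag{4}
$$

To check this, put $L=\sigma+i\gamma\partial_x$, $\Pi(p)=\prod_a(p-p_a)$ and $f=\sum_ae_a/[s_a\Pi'(p_a)]$. Let $H_n$ and $\tilde H_n$ be the Wronskians $W(f,f_x,\dots,\partial_x^{n-1}f)$ of $f$ and of $Lf$. By the Cauchy–Binet formula they equal $(-1)^{n(n-1)/2}T_n^-$ and $(-1)^{n(n-1)/2}T_n^+$.

Write $\hat f=e^{\sigma x/(i\gamma)}f$, so that $Lf=i\gamma e^{-\sigma x/(i\gamma)}\hat f_x$. We apply Jacobi's identity $W\big(W(\Phi,\varphi),W(\Phi,\psi)\big)=W(\Phi)W(\Phi,\varphi,\psi)$ three times:

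- $\Phi=(\hat f',\dots,\hat f^{(N-1)})$ with $(\varphi,\psi)=(\hat f^{(N)},\hat f^{(N+1)})$;
- $\Phi=(\hat f,\dots,\hat f^{(N-1)})$ with $(\varphi,\psi)=(1,\hat f^{(N)})$;
- $\Phi=(\hat f',\dots,\hat f^{(N-1)})$ with $(\varphi,\psi)=(\hat f,\hat f^{(N)})$.

The results are

$$
(\ln\tilde H_N)_{xx}=\frac{\tilde H_{N+1}\tilde H_{N-1}}{\tilde H_N^2},\qquad
L\frac{H_{N+1}}{\tilde H_N}=\frac{H_N\tilde H_{N+1}}{\tilde H_N^2},\qquad
\Big(\ln\frac{\tilde H_N}{H_N}\Big)_x=i\gamma\frac{H_{N+1}\tilde H_{N-1}}{H_N\tilde H_N}.
$$

With Eq. (4) they become

$$
(\ln T_N^+)_{xx}=\bar u\,Lu,\qquad \big(\ln (T_N^+/T_N^-)\big)_x=i\gamma|u|^2. \tag{5}
$$

The Darboux–Crum theorem [12] states that if $f_1,\dots,f_N,f$ solve $if_t+\frac12f_{xx}=0$, then $q=W(f_1,\dots,f_N,f)/W(f_1,\dots,f_N)$ solves $iq_t+\frac12q_{xx}+[\ln W(f_1,\dots,f_N)]_{xx}\,q=0$. For $f_j=\partial_x^{j-1}Lf$, the function $q$ is a constant multiple of $u$. The first identity in Eq. (5) then gives Eq. (1).

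The solution is also regular. By Eq. (3), the meromorphic function $T_N^+/T_N^-$ has constant modulus on the real axis, so it has no real zero or pole. The second identity in Eq. (5) makes $u$ finite, and the first then excludes real zeros of $T_N^+$.

For $N=1$, Eq. (4) reads $u=-2w_1e^{i\theta_1}/(s_1e^{X_1}+\bar s_1e^{-X_1})$. The intensity and phase jump of a free soliton are therefore

$$
I_j=\frac{2w_j^2}{|c_j|\cosh 2X_j+\mathrm{Re}\,c_j},\qquad \Delta\phi_j=-\frac\gamma2\int I_j\,dx=-\arg c_j, \tag{6}
$$

with $0<|\Delta\phi_j|<\pi$.

We now continue the gradient of $\phi=\arg u$ to $z=x+iy$. Equation (4) gives

$$
F[z]=\frac1{2i}\,\partial_z\ln\frac{T_N^-\,T_{N+1}^-}{T_N^+\,T_{N-1}^+},\qquad \mathbf A=\mathrm{Re}\,F\;\mathbf e_x-\mathrm{Im}\,F\;\mathbf e_y. \tag{7}
$$

A simple zero of a numerator factor is a monopole of flux $+\pi$, and one of a denominator factor has flux $-\pi$. Coincident zeros add their fluxes. By Eq. (5), the factors $T_N^\pm$ contribute $-\frac\gamma2|u|^2$, which is the one-soliton potential of Ref. [3]. The other two factors produce the additional fields.

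To locate the monopoles, rank the $2N$ linear functions $\ell_a=\ln|e_a(z)|$ in decreasing order. Explicitly,

$$
\ell_j=X_j-v_jy,\qquad \ell_{j'}=-X_j-v_jy .
$$

Let $g_n\ge0$ be the gap between ranks $n$ and $n+1$, with $g_n=\infty$ unless $1\le n\le 2N-1$. The set $\Gamma_n=\{g_n=0\}$ is a polygonal web. Put $h_n=\min(g_{n-1},g_{n+1})$. At a given point, let $a,b$ hold ranks $n,n+1$, let $U$ and $V$ be the sets of indices above and below them, and put

$$
\mathcal B(p)=\prod_{\nu\in V}(p-p_\nu)\Big/\prod_{\nu\in U}(p-p_\nu).
$$

Below, $K$ denotes constants that depend only on $\sigma$, $\gamma$ and the $k_j$. They do not depend on $t$ or on the $\eta_j$.

**Result 1.** *Every zero of $T_n^\pm$ lies within distance $K$ of $\Gamma_n$. In the region $h_n\ge K$, each zero is simple and lies within $Ke^{-h_n}$ of a solution of*

$$
\frac{e_a(z)}{e_b(z)}=\Big(\frac{s_b}{s_a}\Big)^{\pm1}\frac{\mathcal B(p_a)}{\mathcal B(p_b)}. \tag{8}
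$$

*Conversely, each solution in this region is that close to exactly one zero.*

All subsets $S$ occur in Eq. (2), with fixed nonzero coefficients. The leading term is given by the $n$ highest ranks, and every other term is smaller by a factor $Ke^{-g_n}$. Hence

$$
T_n^\pm=(\text{leading term})\,(1+\varepsilon),\qquad |\varepsilon|,\,|\varepsilon_z|\le Ke^{-g_n}. \tag{9}
$$

A zero thus requires $g_n\le K$. From such a point, the line $\ell_a=\ell_b$ is at distance $g_n/|p_a-p_b|$. The $n$ highest ranks cannot stay strictly ahead all the way to that line, so the path meets $\Gamma_n$.

Next, any set other than $U\cup\{a\}$ and $U\cup\{b\}$ omits an index of $U$ or contains one of $V$. Its term is smaller than the leading one by $Ke^{-g_n-h_n}$. On the unit disc about a point $z_0$, the ratio of $T_n^\pm$ to the term $U\cup\{a\}$ is therefore

$$
1-\rho\,e^{(p_b-p_a)(z-z_0)}+O(e^{-h_n}),
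$$

with $\rho$ constant. Since $-D(U\cup\{a\})/D(U\cup\{b\})=\mathcal B(p_a)/\mathcal B(p_b)$, Eq. (8) holds at $z_0$ exactly when $\rho=1$. If $z_0$ is a zero, then $\rho=1+O(e^{-h_n})$. In both cases Rouché's theorem, on circles of radius $Ke^{-h_n}$ and of a small fixed radius, completes the proof.

The solutions of Eq. (8) form a straight chain with step

$$
\omega_{ab}=2\pi i/(p_a-p_b).
$$

Edges of $\Gamma_{N\pm1}$ carry single chains of flux $\pm\pi$. An edge of $\Gamma_N$ carries two chains of opposite flux, which we call a dipole chain. By Eq. (8), the displacement $\Delta z$ from its negative to its positive chain satisfies

$$
e^{(p_a-p_b)\Delta z}=c_a/c_b. \tag{10}
$$

The right side differs from $1$ because $\gamma\ne0$. Self-steepening is thus what keeps these two chains from cancelling.

We next count the lines that reach the real axis. For this count, and for the total phase below, we take $N\ge2$ and distinct widths $w_1<\dots<w_N$. Let $J(x)$ be the index minimizing $|X_j|$, and call a point where $J$ changes a *wall*. The centers and walls together are the *sites*, and $d(x)$ is the distance from $x$ to the nearest site.

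**Result 2.** *At every time and separation there are at most $3N-2$ sites. Every monopole with $|y|\le1$ lies within distance $K$ of a site. With $\epsilon=\min(2w_1,\min_{j\ne l}|w_j-w_l|)$,*

$$
|\phi_x-v_{J(x)}|\le Ke^{-\epsilon d(x)}\qquad\text{for } d(x)\ge K. \tag{11}
$$

*For distinct centers there are at least $2N$ sites. For any given spectrum, each number from $2N$ to $3N-2$ is realized by well-separated solitons, with a chain of monopoles at every site.*

On the real axis the $\ell_a$ are the numbers $\pm X_j$, so

$$
g_N=2|X_J|,\qquad g_{N\pm1}=\min_{l\ne J}|X_l|-|X_J|.
$$

On the interval of radius $d(x)$ about $x$, each $|X_l|-|X_J|$ is linear and nonnegative, with slope at least $\epsilon$ in modulus. All three gaps are therefore at least $\epsilon d(x)$, and they change by at most $K$ for $|y|\le1$. Equation (9) now gives the location of the monopoles. It also gives Eq. (11), because rank $N+1$ is held by $J$ or $J'$.

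Two graphs $|X_j|$ and $|X_l|$ meet at most twice, at

$$
x=\frac{w_jx_j\pm w_lx_l}{w_j\pm w_l}. \tag{12}
$$

The successive values of $J$ thus contain no alternation $j\ldots l\ldots j\ldots l$. A sequence on $N$ symbols with this property and no equal neighbors has length at most $2N-1$, by the Davenport–Schinzel bound [13]. Hence there are at most $2N-2$ walls. For distinct centers, every index appears near its own center and the index $1$ appears at both ends. There are then at least $N$ walls.

To realize every count, add the solitons in order of increasing $w_j$. The newest one is the minimizer on a single interval, which contains its own center and no older center. There are two useful placements:

- Very close to an old center, the interval covers no old wall and adds two walls.
- On a wall that is the only one between two adjacent centers, it replaces that wall by two.

Either placement leaves a pair of adjacent centers with exactly one wall between them, so both remain available. The second soliton creates two walls, and each later one adds one or two as we choose. This gives every number of walls from $N$ to $2N-2$.

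In these configurations exactly two indices tie at each wall. Hence $h_N>0$ at each center and $h_{N\pm1}>0$ at each wall. Multiplying all centers by $\Lambda$ dilates the webs and the gaps by $\Lambda$. For large $\Lambda$, Result 1 applies on a disc of radius proportional to $\Lambda$ about every site. This proves Result 2.

At a wall between solitons $j$ and $l$, the single chain and its mirror image form a cross if $v_j\ne v_l$. If $v_j=v_l$, they share one vertical line and slide along it in opposite directions. Their limiting positions coincide only at isolated times.

At a center, $V$ consists of the partners of $U$, so $\mathcal B(p_j)/\mathcal B(p_{j'})=|\mathcal B(k_j)|^2$. The dipole chain is then the line of a free soliton, shifted along $x$. This also gives the standard additivity of mass,

$$
-\frac\gamma2\int|u|^2dx=\sum_j\Delta\phi_j. \tag{13}
$$

Indeed, by Eq. (5), $\gamma\int|u|^2dx$ is the increment of $\arg(T_N^+/T_N^-)$, and this ratio runs from $\prod_j\bar c_j$ to $\prod_jc_j$. The increment is fixed modulo $2\pi$ and continuous in the $\eta_j$, so it is constant. At large separation the ratio is nearly constant away from the centers. Near each center, the two leading terms make it a constant multiple of a shifted one-soliton ratio.

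For $N=2$, Result 2 gives four sites. In the example of Ref. [3], with $\sigma=\gamma=1$, $w_1=1$, $w_2=2$ and $v_1=v_2=0$, the numerator of $u$ is proportional to

$$
e^{x-30+it/2}\Big(1+\frac{1-2i}{144}e^{4x+60}\Big)+e^{2x+30+2it}\Big(1+\frac{1-i}{36}e^{2x-60}\Big).
$$

It has a line of zeros at $x\simeq\frac13\ln(144/\sqrt5)\approx1.4$, the additional line found there. It has another at $x\simeq-60$, where the tail of the broad soliton overtakes that of the narrow one. At $t=0$ the opposite fluxes on this fourth line coincide to exponential accuracy, so a snapshot at that instant shows only three lines.

The monopoles far from the axis contain the scattering data. Call the spectrum *generic* if no two of the segments $p_ap_b$ are parallel, apart from the $N$ horizontal segments $p_jp_{j'}$. This excludes only a proper algebraic set of parameters. It implies distinct widths, distinct velocities and no three collinear points.

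**Result 3.** *Given $\sigma$ and $\gamma$, the monopoles outside any disc, at one time, determine a generic $N$-soliton up to a constant phase factor. A dipole chain with outward step $\omega$ and displacement $\Delta z$ yields two spectral points through*

$$
\sigma+i\gamma p_b=\frac{2\pi\gamma}{\omega\,(1-e^{2\pi i\Delta z/\omega})},\qquad p_a=p_b+\frac{2\pi i}{\omega}, \tag{14}
$$

*and every spectral point arises in this way.*

By Eq. (9), all zeros lie in strips $|\ell_a-\ell_b|\le K$. Far out along such a strip in the direction $\omega_{ab}$, every other difference $\ell_\nu-\ell_a$ grows linearly in modulus. There

$$
U=\{\nu:\ \mathrm{Re}[(p_\nu-p_a)\omega_{ab}]>0\}.
$$

By Result 1, the ordered pair $(a,b)$ produces a half-infinite dipole chain if $|U|=N-1$, a single chain if $|U|=N$ or $N-2$, and nothing otherwise. These chains contain all but finitely many monopoles, with exponentially small errors in position.

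Each nonvertical direction belongs to at most one ordered pair. In a vertical direction $|U|$ is even and different for each $j$. For odd $N$ this gives one dipole chain, and for even $N$ it gives two single chains with unequal steps. Dipole chains are therefore recognized as the directions in which both signs of flux have the same nonzero density. Combining Eq. (10) with $c_a-c_b=-2\pi\gamma/\omega$ gives Eq. (14).

To show that no point is missed, we use the rotating-line argument familiar from halving lines [14]. Turn a unit number $\zeta$ from $-i$ through $1$ to $i$, and rank the indices by $\mathrm{Re}(p_a\zeta)$. The ranking changes by swaps of neighbors, and a swap of ranks $n,n+1$ is a pair with $|U|=n-1$. Near both ends of the turn, $j$ stands directly above $j'$, but the order of these couples is reversed. Every index must therefore take part in a swap of ranks $N,N+1$. The only possible exception is the middle couple for odd $N$, which forms the vertical dipole chain. Thus Eq. (14) recovers all the $p_a$.

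Rank $N+1$ is handed on only through swaps with $n=N$ or $N+1$, all of which produce chains. Every index holds this rank at some stage, or is joined by the vertical dipole chain to one that does. These pairs therefore form a connected graph on all $2N$ indices. With the spectrum known, Eq. (8) reads off $e_a/e_b$ from the position of each chain, so all ratios are known. The ratios $e_j/e_{j'}=-e^{2X_j}$ fix the centers, and the others fix all relative phases. This proves Result 3.

We turn to the effect of the velocities on the total phase jump. The broadest soliton controls both tails, so we remove its carrier wave and define

$$
\Delta\phi(t)=\int_{-\infty}^{\infty}(\phi_x-v_1)\,dx
$$

at all times when $u$ has no real zero. Let $\lambda_j(x_1,\dots,x_N)$ be the length of the set where $J=j$. It is finite for $j\ge2$.

**Result 4.** *For distinct widths,*

$$
\Delta\phi\equiv\Delta\phi_1+2\sum_{j\ge2}\Big[\Delta\phi_j+\arg\frac{k_1-k_j}{k_1+\bar k_j}\Big]\pmod{2\pi}, \tag{15}
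$$

*and, at every such time and every separation,*

$$
\Big|\Delta\phi-\sum_{j\ge2}(v_j-v_1)\,\lambda_j(x_1,\dots,x_N)\Big|\le K. \tag{16}
$$

*Consequently, $\Delta\phi=\Omega|t|+O(1)$ as $t\to\pm\infty$, with $\Omega=\sum_{j\ge2}(v_j-v_1)\lambda_j(v_1,\dots,v_N)$.*

The leading terms in Eq. (4) give $u\simeq\mathcal A\,e^{X_1+i\theta_1}$ as $x\to-\infty$ and $u\simeq\bar{\mathcal A}\,e^{-X_1+i\theta_1}$ as $x\to+\infty$, where

$$
\mathcal A=(-1)^N\frac{2w_1}{\bar s_1}\prod_{j\ge2}\frac{s_j}{\bar s_j}\,\frac{k_1+\bar k_j}{k_1-k_j}.
$$

This proves Eq. (15), whose sum is essentially the usual collisional phase shift.

For Eq. (16), we integrate Eq. (11) over the region $d(x)\ge K$, with total error at most $K$. What remains is at most $3N-2$ intervals of bounded length. The real and imaginary parts of $T_n^\pm$ lie in a fixed finite-dimensional, translation-invariant space of analytic functions. By compactness of its unit sphere and Hurwitz's theorem, a nonzero member has at most $K$ zeros on any unit interval. Between successive zeros of the real or imaginary part, $\arg T_n^\pm$ changes by at most $\pi$. Each remaining interval thus contributes at most $K$, however close a monopole comes to the axis.

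Finally, $\lambda_j$ is even and homogeneous of degree one in the centers. It is also Lipschitz, because the boundary points of its set are among the points (12). Inserting $x_j=v_jt+O(1)$ gives the last statement of Result 4.

For two solitons,

$$
\Omega=\frac{2w_1w_2\,(v_2-v_1)|v_2-v_1|}{w_2^2-w_1^2}.
$$

By Eq. (15), $\Delta\phi$ can change only in multiples of $2\pi$, when monopoles cross the real axis at a node of $u$. Such crossings were identified with abrupt phase changes in Refs. [2,4,5]. Result 4 shows that they never cease when $\Omega\ne0$, even long after the collision.

For two solitons, the nodes can be located without any error term.

**Result 5.** *For $N=2$ and all parameters, $u$ can vanish only where the free intensities (6) are equal, $I_1=I_2$. If $v_1=v_2=v$, there are exactly two such points $x_-<x_+$, at any separation. Each becomes a node once in every period $4\pi/(w_2^2-w_1^2)$. Between these instants,*

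$$
\Delta\phi=\Delta\phi_1+2\Delta\phi_2+2\pi m(t), \tag{17}
$$

*where $m$ alternates between $0$ and $\mathrm{sgn}\,\gamma$. The average over a period is*

$$
\langle\Delta\phi\rangle=\Delta\phi_1+\Delta\phi_2-\frac\gamma2\int\min(I_1,I_2)\,dx. \tag{18}
$$

Grouping the four terms of $T_3^-$ by the omitted index gives $u=-E\,(Q_1+Q_2)/T_2^+$, where

$$
Q_j=\frac{e^{-i\theta_j}}{2w_j}\Big(\frac{s_j}{Z_j}e^{-X_j}+\frac{\bar s_j}{\bar Z_j}e^{X_j}\Big),\qquad Z_j=(k_j-k_l)(k_j+\bar k_l),\quad l=3-j.
$$

The modulus $|Z|=|Z_1|=|Z_2|$ is common to both, and

$$
|Z|^2|Q_j|^2=\frac1{I_j}+\frac{\mathrm{Im}\,Z_j\;\mathrm{Im}(c_j\bar Z_j)}{w_j^2|Z|^2}.
$$

Direct multiplication gives

$$
\mathrm{Im}\,Z_j=2w_j(v_j-v_l),\qquad \mathrm{Im}(c_j\bar Z_j)=w_j\big[\gamma(|k_j|^2-|k_l|^2)-2\sigma(v_j-v_l)\big].
$$

The correction term is therefore the same for $j=1$ and $j=2$, and

$$
|Z|^2\big(|Q_1|^2-|Q_2|^2\big)=\frac1{I_1}-\frac1{I_2}. \tag{19}
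$$

This proves the first statement.

Now let $v_1=v_2=v$, so that $r=\mathrm{Re}\,c_j$ is common to both solitons. The functions $Y_j=1/I_j$ satisfy

$$
(Y_j')^2=4w_j^2Y_j^2-4rY_j-\gamma^2 .
$$

At a crossing $|Y_2'|>|Y_1'|$, so $(Y_2-Y_1)'$ has the sign of $x-x_2$. There is thus at most one crossing on each side of $x_2$. The peak intensity $2(|c_j|-r)/\gamma^2$ increases with $w_j$, so $I_2>I_1$ at $x_2$, whereas $I_2<I_1$ far away. Hence there are exactly two crossings, and by Eq. (19), $|Q_1|>|Q_2|$ precisely between them.

Since $Z_j$ is now real, $\partial_x\arg Q_j=-v-\frac\gamma2I_j$. The angle $\chi=\arg(Q_1/Q_2)$ therefore has $\chi_x=\frac\gamma2(I_2-I_1)$. In the comoving frame it advances uniformly at the rate $(w_2^2-w_1^2)/2$. A node occurs when $\chi(x_\pm)$ is an odd multiple of $\pi$, which happens once per period at each point.

Equations (3) and (5) give $\partial_x\arg T_2^+=2v+\frac\gamma2|u|^2$, and $\partial_x\arg E=4v$. Hence

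$$
\phi_x-v=-\frac\gamma2\big(|u|^2+I_2\big)+\partial_x\arg(1+Q_1/Q_2).
$$

Integration with Eqs. (6) and (13) gives Eq. (17), where $m$ is the winding number of the loop $1+Q_1/Q_2$ about zero. This loop meets the negative real axis exactly where $x_-<x<x_+$ and $\chi$ is an odd multiple of $\pi$. On that interval $\chi$ is monotone, with increment

$$
\Theta=\frac\gamma2\int_{x_-}^{x_+}(I_2-I_1)\,dx=-\Delta\phi_2-\frac\gamma2\int\min(I_1,I_2)\,dx .
$$

Because $0<|\Theta|<|\Delta\phi_2|<\pi$, we have $m=\mathrm{sgn}\,\gamma$ for the fraction $|\Theta|/2\pi$ of each period and $m=0$ otherwise. Thus $2\pi\langle m\rangle=\Theta$, which is Eq. (18).

In conclusion, the phase of $N$ bright solitons with self-steepening is organized by three explicit webs of monopoles. For distinct widths they approach the real axis at no more than $3N-2$ sites, and this bound is sharp. They fix the total phase jump up to a bounded error, and for generic spectra they determine the soliton itself. The known gauge transformation $u\mapsto u\exp(-i\gamma\int_{-\infty}^x|u|^2dx)$ [15] carries Results 1–3 to the model with the term $i\gamma(|u|^2u)_x$. By Eq. (5), it leaves the chains in place and triples the flux on the dipole chains, so the $\pm3\pi$ fluxes of Ref. [5] persist for every $N$. Two limitations remain. The constants $K$ depend on the spectrum, and we have no exact analogue of Result 5 for $N\ge3$. Result 3 also requires $\gamma\neq0$, so it answers the question of Ref. [8] for Eq. (1) but not for the Zakharov–Shabat problem itself.

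**References**

[1] L.-C. Zhao *et al.*, Classification of dark solitons via topological vector potentials, arXiv:2006.10234.

[2] L.-C. Zhao *et al.*, Dirac monopoles in rogue waves, arXiv:2102.10914.

[3] Y.-H. Wu, L.-C. Zhao, C. Liu, Z.-Y. Yang and W.-L. Yang, The topological phase of bright solitons, arXiv:2105.08235.

[4] B. Sun, L.-C. Zhao and J. Liu, Acta Phys. Sin. **72** (2023), doi:10.7498/aps.72.20222416.

[5] Y.-H. Qin, J.-P. Yang and L.-C. Zhao, Dirac monopole potentials with high charges underlying nonlinear waves, arXiv:2604.26431.

[6] J.-P. Yang and Y.-H. Qin, arXiv:2607.13773.

[7] W. R. Thickstun, J. Math. Anal. Appl. **55**, 335 (1976); J. L. Bona, S. Vento and F. B. Weissler, arXiv:1201.0442.

[8] Z. Zhang, Y. Huang, T. Li, D. Wang and J. Peng, arXiv:2607.27734.

[9] R. E. Langer, Bull. Amer. Math. Soc. **37**, 213 (1931); A. Ergür, G. Paouris and J. M. Rojas, Tropical varieties for exponential sums, arXiv:1412.4423.

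[10] A. Dimakis and F. Müller-Hoissen, arXiv:1308.1545; Y. Kodama and L. Williams, Invent. Math. **198**, 637 (2014).

[11] A. Nakamura and H. H. Chen, J. Phys. Soc. Jpn. **49**, 813 (1980); S. Kakei, N. Sasa and J. Satsuma, arXiv:solv-int/9501005.

[12] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[13] M. Sharir and P. K. Agarwal, *Davenport–Schinzel Sequences and Their Geometric Applications* (Cambridge University Press, 1995).

[14] L. Lovász, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. **14**, 107 (1971).

[15] M. Wadati and K. Sogo, J. Phys. Soc. Jpn. **52**, 394 (1983); A. Kundu, J. Math. Phys. **25**, 3433 (1984).
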